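\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{prooof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Integration of Leibniz algebras\\ by a matrix logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bordemann and Wagemann which
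integrates a finite-dimensional real augmented Leibniz algebra into an
augmented Lie rack. The equivariant map from a Lie group to its Lie
algebra on which the theorem rests is obtained by cutting off a matrix
logarithm. No injectivity domain of the exponential map is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, manifolds are Hausdorff and second countable, and vector
spaces are real and of finite dimension unless we say otherwise.

A \emph{rack} is a set with a product $\rhd$ whose left multiplications
are automorphisms of that product. The model is a group with
$g\rhd g'=gg'g^{-1}$. More generally, an equivariant map from a $G$-set
to the group $G$ defines an \emph{augmented rack} \cite{FR92}.
A \emph{Leibniz algebra} is the infinitesimal analogue: a vector space
with a bilinear bracket whose left multiplications are derivations.
Kinyon \cite{Kin07} proved that differentiating a smooth pointed rack,
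or \emph{Lie rack}, at its base point yields a Leibniz algebra.

Loday \cite{Lod93} asked for an integration of Leibniz algebras
extending Lie's third theorem. Covez \cite{Cov13} gave a local answer,
and Mostovoy \cite{Mos13} a formal one. Bordemann and Wagemann
\cite{BW16,BW17} then constructed a global Lie rack for every Leibniz
algebra, which for a Lie algebra is the simply connected group with its
conjugation. Hayami \cite{Hay25} has since applied their construction
to Lie--Leibniz triples. It is not functorial, and we do not address
functoriality here.

Our aim is a simpler proof of their result, stated below as Theorem
\ref{main}. Its difficulty lies in finding a smooth equivariant map
$\s:G'\to\g'$, defined on the whole of a simply connected Lie group and
tangent to the identity at the unit. In \cite{BW16} this map comes from
inverting the exponential map on an invariant domain. The construction
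of that domain, inspired by Lazard--Tits \cite{LT66} and
\DJ okovi\'c--Hofmann \cite{DH97}, fills an appendix of ten pages. It
involves the topology of roots of polynomials, Jordan decompositions,
the injectivity of the matrix exponential on a spectral strip, the
differential of the exponential map, and an argument about central
circles. (Our comparison is with this arXiv text. In the journal
version the existence of $\s$ is \cite[Lemma 3.1]{BW17}, whose proof we
have not consulted.)

We use none of these steps. We realise the Lie algebra by matrices and
write down the matrix logarithm as an integral. One inequality on the
coefficients of the characteristic polynomial gives it an invariant
domain, and the same coefficients give a cut-off. The logarithm need
not take its values in $\g'$ on all of this domain. But it does so near
the unit and it is analytic, so \emph{it does so on the whole connected
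component of the unit}, and that component is again invariant. This is
Proposition \ref{log}, whose proof takes less than a page.

Besides basic Lie theory and the identity theorem for analytic
functions, we quote only Ado's theorem, to obtain the matrices. Even
that is a convenience: Section \ref{noAdo}, which the proof of Theorem
\ref{main} does not need, shows how to manage with the adjoint
representation.

The pull-back construction of the rack, and the idea of an invariant
cut-off built from a characteristic polynomial, are due to Bordemann
and Wagemann. Parts 2--4 of our proof follow theirs. The integral
formula for the logarithm is classical \cite[Chapter 11]{Hig08}.
Algebraic maps with the properties of $\s$ are the quasi-logarithms of
Kazhdan--Varshavsky \cite{KV06}. For reductive groups they can be
obtained from a representation by projecting with the trace form, as in
Kostant--Michor \cite{KM01}. In general there is no equivariant
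projection onto the Lie algebra, and analytic continuation takes its
place here.

\section{Augmented Leibniz algebras and Lie racks}

\subsection{Leibniz algebras and their augmentations}

The bracket of a \emph{Leibniz algebra} is required to satisfy
$[x,[y,z]]=[[x,y],z]+[y,[x,z]]$.

\begin{defi}
An \emph{augmented Leibniz algebra} $(\h,p,\g)$ consists of a Lie
algebra $\g$, a $\g$-module $\h$, and a linear map $p:\h\to\g$ with
$p(\xi.x)=[\xi,p(x)]$ for all $\xi\in\g$ and $x\in\h$.
\end{defi}

The image of $p$ is then an ideal of $\g$. The bracket
\[
   [x,y]_\h:=p(x).y
\]
satisfies $p([x,y]_\h)=[p(x),p(y)]$, so the module axiom becomes the
Leibniz identity. Every Leibniz algebra $\h$ is obtained in this way:
take for $\g$ the quotient of $\h$ by the span of the squares $[x,x]$,
acting by left multiplication, and for $p$ the quotient map. If $\h$ is
a Lie algebra, this gives $\g=\h$ and $p=\id$.

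\subsection{Lie racks and their augmentations}

A \emph{Lie rack} is a pointed manifold $(M,e_M)$ with a smooth product
$\rhd$ such that every map $\lambda_a:b\mapsto a\rhd b$ is a
diffeomorphism and
\[
  a\rhd(b\rhd c)=(a\rhd b)\rhd(a\rhd c),\qquad
  e_M\rhd a=a,\qquad a\rhd e_M=e_M.
\]
Kinyon's Leibniz bracket on $T_{e_M}M$ is
\begin{equation}\label{bracket}
  [v,w]=\frac{d}{dt}\Big|_{t=0}T_{e_M}\lambda_{a(t)}(w),
\end{equation}
where $a(t)$ is any smooth curve with $a(0)=e_M$ and $\dot a(0)=v$.

\begin{defi}
An \emph{augmented Lie rack} $((M,e_M),\Phi,G,\ell)$ consists of a
pointed manifold, a smooth action $\ell$ of a Lie group $G$ on $M$
fixing $e_M$, and a smooth map $\Phi:M\to G$ with $\Phi(e_M)=e$ and
$\Phi(\ell_g(a))=g\Phi(a)g^{-1}$ for all $g\in G$ and $a\in M$.
\end{defi}

The product $a\rhd b:=\ell_{\Phi(a)}(b)$ makes $M$ a Lie rack, and
\begin{equation}\label{morphism}
  \Phi(a\rhd b)=\Phi(a)\Phi(b)\Phi(a)^{-1}.
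\end{equation}

\section{Integration of Leibniz algebras}

\subsection{The main theorem}

Fix an augmented Leibniz algebra $(\h,p,\g)$, and put $\g':=p(\h)$ and
$\z:=\Ker(p)$. Let $G$ and $G'$ be the connected, simply connected Lie
groups with Lie algebras $\g$ and $\g'$. The inclusion $\g'\subset\g$
integrates to a homomorphism $\iota:G'\to G$, and the module $\h$
integrates to a representation $\rho$ of $G$.

For $g\in G$, let $\mathrm{A}'_g$ be the restriction of $\Ad_g$ to the
ideal $\g'$, and let $\mathrm{I}'_g$ be the automorphism of $G'$ with
derivative $\mathrm{A}'_g$. This defines an action of $G$ on $G'$. It
is smooth, because $\mathrm{I}'_g(\exp\xi)=\exp(\mathrm{A}'_g\xi)$ and
a neighbourhood of the unit generates $G'$. Since the groups are
connected, the corresponding infinitesimal identities give
\begin{equation}\label{equiv}
  \iota\big(\mathrm{I}'_g(u)\big)=g\,\iota(u)\,g^{-1},\qquad
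  p\big(\rho_g(x)\big)=\mathrm{A}'_g\big(p(x)\big)
\end{equation}
for all $g\in G$, $u\in G'$ and $x\in\h$.

\begin{theorem}[Bordemann--Wagemann]\label{main}
In this situation the following statements hold.
\begin{enumerate}
\item There exists a smooth map $\s:G'\to\g'$ such that
\[
  \s(e)=0,\qquad T_e\s=\id_{\g'},\qquad
  \s\circ\mathrm{I}'_g=\mathrm{A}'_g\circ\s\quad\text{for all }g\in G.
\]
\item The pull-back
\[
  M:=\s^*\h=\{(x,u)\in\h\times G'\mid p(x)=\s(u)\}
\]
of $p:\h\to\g'$ is an affine bundle over $G'$ with typical fibre $\z$
and projection $\phi(x,u)=u$. With $e_M:=(0,e)$ and
$\ell_g(x,u):=(\rho_g(x),\mathrm{I}'_g(u))$, the quadruple
$((M,e_M),\iota\circ\phi,G,\ell)$ is an augmented Lie rack.
\item The Leibniz algebra $T_{e_M}M$ is isomorphic to
$(\h,[~,~]_\h)$.
\item If $\g=\g'$ and $G=G'$, then $\phi:M\to G$ is surjective. If in
addition $\z=\{0\}$, then $\phi$ is an isomorphism of $M$ onto the
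conjugation Lie rack of $G$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

\textbf{1.} Ado's theorem \cite[Chapter I, \S7]{Bou} says that every
finite-dimensional real Lie algebra has a faithful finite-dimensional
representation. We may therefore assume that
$\g\subset\mathfrak{gl}(n,\R)$. Let $\pi:G\to\GL(n,\R)$ integrate this
inclusion, and put $R:=\pi\circ\iota$. The derivative of $R$ is the
inclusion of $\g'$ in $\mathfrak{gl}(n,\R)$. By (\ref{equiv}) and the
naturality of $\Ad$,
\begin{equation}\label{conj}
  R\big(\mathrm{I}'_g(u)\big)=\pi(g)R(u)\pi(g)^{-1},\qquad
  \mathrm{A}'_g(\xi)=\pi(g)\,\xi\,\pi(g)^{-1}.
\end{equation}
Proposition \ref{log} of the Appendix, applied to $R$, provides an open
neighbourhood $U$ of $e$ in $G'$, a logarithm $L:U\to\g'$, and a
cut-off function $\gamma$. Define
\[
  \s(u):=\begin{cases}\gamma(u)L(u)&\text{if }u\in U,\\
                      0&\text{if }u\notin U.\end{cases}
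\]
This map is smooth, since $\gamma$ vanishes outside a closed subset of
$G'$ contained in $U$. For $\xi\in\g'$ and small $t$ we have
$\s(\exp t\xi)=\gamma(\exp t\xi)\,t\xi$. As $\gamma(e)=1$, this gives
$\s(e)=0$ and $T_e\s=\id_{\g'}$. Equivariance follows from
(\ref{conj}) and statement 3 of the proposition, with
$\alpha=\mathrm{I}'_g$ and $P=\pi(g)$.

\medskip\noindent
\textbf{2.} Choose a linear map $\sigma:\g'\to\h$ with
$p\circ\sigma=\id$. The diffeomorphism
$(x,u)\mapsto(x+\sigma(\s(u)),u)$ of $\h\times G'$ carries
$\z\times G'$ onto $M$. Hence $M$ is a submanifold and $\phi$ is an
affine bundle with fibre $\z$. It contains $e_M$ because $\s(e)=0$.
For $(x,u)\in M$ we have
\[
  p\big(\rho_g(x)\big)=\mathrm{A}'_g\big(p(x)\big)
   =\mathrm{A}'_g\big(\s(u)\big)=\s\big(\mathrm{I}'_g(u)\big),
\]
so $\ell$ is a smooth action on $M$, and it fixes $e_M$. The map
$\iota\circ\phi$ sends $e_M$ to $e$, and it is equivariant by
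(\ref{equiv}).

\medskip\noindent
\textbf{3.} Since $T_e\s=\id$, the space
$T_{e_M}M\subset\h\times\g'$ is the graph of $p$. Thus
$\theta(x):=(x,p(x))$ is a linear isomorphism $\h\to T_{e_M}M$, and
\[
  T_{e_M}\ell_g\big(\theta(y)\big)
    =\big(\rho_g(y),\mathrm{A}'_g(p(y))\big)=\theta\big(\rho_g(y)\big).
\]
If a curve $a(t)$ in $M$ leaves $e_M$ with velocity $\theta(x)$, then
$g(t):=\iota(\phi(a(t)))$ leaves $e$ with velocity $p(x)$. So
(\ref{bracket}) yields
\[
  [\theta(x),\theta(y)]
   =\frac{d}{dt}\Big|_{t=0}\theta\big(\rho_{g(t)}(y)\big)
   =\theta\big(p(x).y\big)=\theta\big([x,y]_\h\big).
\]

\medskip\noindent
\textbf{4.} Here $\iota=\id$. By part 2 the map $\phi$ is surjective,
and it is a diffeomorphism when $\z=\{0\}$. By (\ref{morphism}) it
carries $\rhd$ to conjugation.\hfill$\Box$

\appendix

\section{Equivariant logarithms on a Lie group}

\subsection{The logarithm of a representation}

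A Lie group carries a canonical real analytic structure, for which the
exponential map and all homomorphisms of Lie groups are analytic
\cite[Chapter 2]{Var84}. We use the identity theorem in the following
form: a real analytic function on a connected analytic manifold is zero
if it vanishes on a non-empty open set.

\begin{prop}\label{log}
Let $H$ be a Lie group with Lie algebra $\kk$, and let
$R:H\to\GL(n,\R)$ be a homomorphism of Lie groups with derivative
$\dot R$. There exist a connected open neighbourhood $U$ of $e$, an
analytic map $L:U\to\dot R(\kk)$, and a smooth function $\gamma:H\to\R$
with the following properties.
\begin{enumerate}
\item $L(\exp\xi)=\dot R(\xi)$ for all $\xi\in\kk$ near $0$.
\item $\gamma(e)=1$, and $\gamma$ vanishes outside a closed subset of
$H$ contained in $U$.
\item If an automorphism $\alpha$ of $H$ and a matrix $P\in\GL(n,\R)$
satisfy $R\circ\alpha=PRP^{-1}$, then $\alpha(U)=U$,
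$\gamma\circ\alpha=\gamma$ and $L\circ\alpha=PLP^{-1}$.
\end{enumerate}
\end{prop}

\begin{prooof}
For a complex $n\times n$ matrix $B$, write
\[
  \det(I+tB)=1+c_1(B)t+\cdots+c_n(B)t^n,
\]
and put $c(B):=(c_1(B),\ldots,c_n(B))$ and
$\|c(B)\|:=\sum_k|c_k(B)|$. If $\|c(B)\|<1$, this determinant has no
zero for $0\le t\le1$. Therefore
\[
  \Lambda(B):=\int_0^1B(I+tB)^{-1}\,dt
\]
is holomorphic on the open set $\{\|c(B)\|<1\}$, and it is real for
real $B$. For small $B$, the geometric series gives
$\Lambda(B)=\sum_{k\ge1}(-1)^{k-1}B^k/k$, the usual series of
$\log(I+B)$. Now put
\[
  B_u:=R(u)-I,\qquad \Omega:=\{u\in H\mid\|c(B_u)\|<1\},
\]
let $U$ be the connected component of $e$ in the open set $\Omega$, and
define the analytic map $L(u):=\Lambda(B_u)$ on $U$.

\medskip\noindent
\textbf{1.} For small $\xi$ we have
$L(\exp\xi)=\log(e^{\dot R(\xi)})=\dot R(\xi)$. Let $f$ be any linear
form on $\mathfrak{gl}(n,\R)$ vanishing on $\dot R(\kk)$. Then the
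analytic function $f\circ L$ vanishes near $e$, hence on the connected
set $U$. This proves that $L(U)\subset\dot R(\kk)$.

\medskip\noindent
\textbf{2.} Take a smooth function $\beta$ on $\R^n$ with $\beta(0)=1$
and $\beta(a)=0$ for $\|a\|\ge\frac12$. Put $\gamma(u):=\beta(c(B_u))$
for $u\in U$, and $\gamma(u):=0$ otherwise. The set
$F:=\{u\in H\mid\|c(B_u)\|\le\frac12\}$ is closed in $H$ and contained
in $\Omega$, and the component $U$ is closed in $\Omega$. So $U\cap F$
is closed in $H$. As $\gamma$ is smooth on $U$ and vanishes outside
$U\cap F$, it is smooth on $H$.

\medskip\noindent
\textbf{3.} We have $B_{\alpha(u)}=PB_uP^{-1}$, and hence
$c(B_{\alpha(u)})=c(B_u)$. Thus $\alpha$ is a homeomorphism of $\Omega$
fixing $e$. It therefore preserves $U$, and then also $\gamma$. Finally,
$\Lambda(PBP^{-1})=P\Lambda(B)P^{-1}$ by the integral formula.
\end{prooof}

The proof of Theorem \ref{main} is now complete. The passage from
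$\Omega$ to $U$ cannot be omitted. Take $H=\R$ and
$R(t)=\mathrm{diag}(e^{it},e^{i\sqrt2\,t})\in
\GL(2,\mathbb{C})\subset\GL(4,\R)$. For suitable integers $m$, the
matrix $R(2\pi m)$ equals $\mathrm{diag}(1,e^{i\varepsilon})$ with
$\varepsilon\neq0$ arbitrarily small, and its logarithm does not lie in
$\dot R(\R)$.

\subsection{A variant without Ado's theorem}\label{noAdo}

One can also apply Proposition \ref{log} to the adjoint representation
and correct the result by a central term. This takes a few more lines
and gives equivariance under all automorphisms. With $H=G'$ and
$\alpha=\mathrm{I}'_g$, the next statement again yields part 1 of
Theorem \ref{main}.

\begin{prop}
Let $H$ be a connected, simply connected Lie group with Lie algebra
$\kk$. There is a smooth map $\s:H\to\kk$ with $\s(e)=0$, $T_e\s=\id$
and $\s\circ\alpha=T_e\alpha\circ\s$ for every automorphism $\alpha$ of
$H$.
\end{prop}

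\begin{prooof}
Let $\cc$ be the centre of $\kk$, and let $Z_0=\exp(\cc)$ be the
identity component of the centre $\Ker(\Ad)$ of $H$. The homomorphism
$\exp|_\cc:\cc\to Z_0$ is injective, by the following argument of
Lazard and Tits \cite{LT66}, also used in \cite{BW16}. Suppose that
$0\ne\zeta\in\cc$ and $\exp\zeta=e$. Put
$\mathfrak d:=\R(\zeta,\sqrt2\,\zeta)$, and integrate the quotient map
$\kk\oplus\kk\to(\kk\oplus\kk)/\mathfrak d$ to a homomorphism on
$H\times H$. Its kernel contains
$\exp(k\zeta,k\sqrt2\,\zeta)=(e,\exp((m+k\sqrt2)\zeta))$ for all
integers $k,m$. By density it contains $(e,\exp t\zeta)$ for all real
$t$. Hence $(0,\zeta)\in\mathfrak d$, a contradiction. So $\exp|_\cc$
is an isomorphism of Lie groups onto $Z_0$.

Take $U$, $L$ and $\gamma$ from Proposition \ref{log} with $R=\Ad$.
The identity $e^{L(u)}=\Ad_u$ holds near $e$, hence on $U$ by
analyticity. Composing $L$ with a linear right inverse of
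$\ad:\kk\to\ad(\kk)$ gives a smooth map $X:U\to\kk$ with
$\ad_{X(u)}=L(u)$ and $X(e)=0$. Then $z(u):=\exp(-X(u))\,u$ lies in
$\Ker(\Ad)$, and even in $Z_0$, since $U$ is connected and $z(e)=e$.
The smooth map $Y:=X+(\exp|_\cc)^{-1}\circ z$ satisfies
\begin{equation}\label{char}
  \exp Y(u)=u,\qquad \ad_{Y(u)}=L(u).
\end{equation}
These equations determine $Y(u)$, because two solutions differ by an
element $\zeta\in\cc$ with $\exp\zeta=e$. By this uniqueness,
statement 1 of Proposition \ref{log} gives $Y(\exp\xi)=\xi$ for small
$\xi$, and statement 3 with $P=T_e\alpha$ gives
$Y\circ\alpha=T_e\alpha\circ Y$. Thus $\s:=\gamma Y$, extended by zero,
has the required properties.
\end{prooof}

By (\ref{char}), $Y$ is an injective immersion between manifolds of the
same dimension. So $Y(U)$ is an automorphism-invariant open
neighbourhood of $0$ on which $\exp$ is a diffeomorphism. A
neighbourhood of this kind is the starting point of the proof in
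\cite{BW16}; here one appears as a by-product.

\end{document}
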